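\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{The strict concavity of the $p$-harmonic radius in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 35J92, 31C45, 52A40, 30C85}
\footnotetext{\emph{Key words and phrases}: $p$-harmonic radius, Robin function, $p$-harmonic center, radial averaging, Brunn--Minkowski inequality}
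\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
We prove that the $p$-harmonic radius $r_\Om$ of a bounded convex domain $\Om\subset\R^n$ is strictly concave for all $n\ge2$ and $1<p<\infty$. More precisely, $r_\Om$ is locally of class $C^{1,1}$ and
\[
D^2r_\Om(x)\le-\frac1{\dist(x,\partial\Om)}\exp\Big(-C(n,p)\frac{\diam\Om}{\dist(x,\partial\Om)}\Big)I
\]
almost everywhere. Hence $\Om$ has exactly one $p$-harmonic center. This extends to the $p$-Laplacian the theorems of Caffarelli and Friedman and of Cardaliaguet and Tahraoui, and requires no smoothness of the boundary. The main step is a radial averaging inequality of Marcus type for arbitrary domains. For $p<n$ we obtain it by transplantation along the level sets of the quotient of the potential by the fundamental solution. We also deduce a logarithmic Brunn--Minkowski inequality for the $p$-harmonic radius with no symmetry assumption.
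\end{abstract}

\section{Introduction}
The regular part of the Green function enters many questions of geometric function theory, vortex dynamics and the calculus of variations. In problems with critical growth, it is the quantity which decides where the energy concentrates. It is convenient to measure it by a length. Let $n\ge2$, $1<p<\infty$, let $\omega$ be the area of the unit sphere $\Sp$, and put
\[
\kappa=\frac{n-p}{p-1}>-1,\qquad \Gamma_a(\rho)=\int_\rho^1t^{-1-a}\,dt\quad(a>-1,\ \rho>0).
\]
If $\Om\subset\R^n$ is a bounded regular domain and $x\in\Om$, then the solution of $-\Delta_pG=\omega\delta_x$ in $\Om$, $G=0$ on $\partial\Om$, has the form
\begin{equation}\label{eq:green}
G(y)=\Gamma_\kappa(|y-x|)-\Gamma_\kappa(r_\Om(x))+o(1),\qquad y\to x,
\end{equation}
see \cite{KV,BF}. The number $r_\Om(x)$ is called the \emph{$p$-harmonic radius} of $\Om$ at $x$, the function $\Gamma_\kappa\circ r_\Om$ is (up to normalization) the \emph{Robin function}, and the maximum points of $r_\Om$ are the \emph{$p$-harmonic centers} of $\Om$. We shall work with the equivalent definition by capacities \cite{Lev,BF}, which applies to every bounded domain and is recalled in \eqref{eq:def}.

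For $n=p=2$ and $\Om$ simply connected, $r_\Om$ is the conformal radius. For $p=2<n$, the low energy extremals of generalized Sobolev inequalities concentrate at harmonic centers \cite{FGM}. For $p=n$, the highest level of the Moser--Trudinger functional that can be reached by concentration at $x$ is an increasing affine function of $r_\Om(x)^n$ \cite{F92,Lin}. For $p>n$, the best constant in the inequality $|u(x)|^p\le K\int_\Om|\na u|^p$ on $W^{1,p}_0(\Om)$ is a fixed multiple of $r_\Om(x)^{p-n}$. Further information can be found in \cite{BF,Fbook,Wang}. In each of these problems one wants to know whether the center is unique. Dumbbell shaped domains show that some geometric assumption is needed, and the natural one is convexity.

For $p=2$ the question has a long history. In the plane, the uniqueness of the center of a convex domain goes back to Haegi \cite{Haegi}, and the strict convexity of the Robin function was proved by Caffarelli and Friedman \cite{CF} and by Gustafsson \cite{Gus}. These proofs rely on conformal mapping or on Liouville's equation. For $n\ge3$, Cardaliaguet and Tahraoui \cite{CT} proved that the harmonic radius of a bounded convex domain is strictly concave. Related concavity properties of Green functions had been found by Borell \cite{Bor}, and Berndtsson \cite{Ber} obtained the strict convexity of the Robin function of smooth convex domains by complex methods. For $p>n$, Hynd and Lindgren \cite{HL} showed that the extremal of Morrey's inequality on a bounded convex domain is unique up to a factor, which gives the uniqueness of the maximum point of $r_\Om$ in that range. To the best of our knowledge, the strict concavity of $r_\Om$ for general $p$ has remained open, and so has the uniqueness of the center for $1<p<n$, $p\ne2$.

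The purpose of this paper is to settle both questions. We derive them from an inequality which does not involve convexity. Set
\begin{equation}\label{eq:alpha}
\alpha=\frac{n-p}{p-1}\quad\text{if }p\le n,\qquad\alpha=p-n\quad\text{if }p\ge n,
\end{equation}
so that $\alpha\ge0$. For a bounded domain $\Om$ containing the origin we write $r(\Om)=r_\Om(0)$, and we define $\rho_\Om:\Sp\to(0,\infty)$ by
\begin{equation}\label{eq:rho}
\int_\ep^{\rho_\Om(\theta)}\frac{dt}{t^{1+\alpha}}=\int_{\{t>\ep\,:\,t\theta\in\Om\}}\frac{dt}{t^{1+\alpha}},\qquad0<\ep<\dist(0,\partial\Om).
\end{equation}
This function does not depend on $\ep$, is lower semicontinuous, and satisfies $\rho_{a\Om}=a\rho_\Om$ for $a>0$. If $\Om$ is starshaped about the origin, it is the usual radial function. We denote by $\mathcal S$ the class of starshaped domains whose radial function is positive and continuous. For $0<\lambda<1$, let $M_q(a,b;\lambda)=((1-\lambda)a^q+\lambda b^q)^{1/q}$, with $M_0(a,b;\lambda)=a^{1-\lambda}b^\lambda$. The radial $q$-mean of two domains is the starshaped domain
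\[
[\Om_0,\Om_1]_{q,\lambda}=\big\{t\theta\,:\,\theta\in\Sp,\ 0\le t<M_q(\rho_{\Om_0}(\theta),\rho_{\Om_1}(\theta);\lambda)\big\}.
\]
Our first result is the following.

\begin{theorem}\label{AV}
Let $n\ge2$, $1<p<\infty$, $0<\lambda<1$ and $q\ge-\alpha$. For all bounded domains $\Om_0,\Om_1\subset\R^n$ containing the origin,
\begin{equation}\label{eq:AV}
r\big([\Om_0,\Om_1]_{q,\lambda}\big)\ge M_q\big(r(\Om_0),r(\Om_1);\lambda\big).
\end{equation}
If $q>-\alpha$ and $\Om_0,\Om_1\in\mathcal S$, then equality holds if and only if $\Om_1=a\Om_0$ for some $a>0$.
\end{theorem}

For $n=p=2$ and $q=0$, inequality \eqref{eq:AV} is the radial averaging theorem of Marcus \cite{M64,M74}. Versions for capacities in space and for other radial metrics were given by Pfaltzgraff \cite{Pf} and by Bandle and Marcus \cite{BM73,BM75}. The method of these papers, which descends from Steiner symmetrization \cite{PS}, is to average the level sets of the potentials, and for the $p$-Dirichlet integral it leads to the exponent $q=n-p$. When $p\ge n$ our proof is this classical argument. When $p\le n-1$, however, that exponent is at least $1$, whereas strict concavity needs an exponent smaller than $1$. For $p=2$ one can pass from $n-2$ to $2-n$ by the Kelvin transform, but the $p$-Laplacian has no such symmetry for $p\ne2,n$. The new part of Theorem \ref{AV} is therefore the range $1<p<n$, $p\neq2$. There we divide the potential by the fundamental solution $|x|^{-\kappa}$ and average the level sets of the quotient. The point is that the energy is still a convex functional of these level sets when they are parametrized by $|x|^{-\kappa}$.

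Applying Theorem \ref{AV} to translates of one convex domain, we obtain our second result.

\begin{theorem}\label{CONC}
Let $n\ge2$ and $1<p<\infty$. Let $\Om\subset\R^n$ be a bounded convex domain of diameter $D$, and let $\delta(x)=\dist(x,\partial\Om)$. Then $r_\Om$ is strictly concave and belongs to $C^{1,1}_{loc}(\Om)$. There is a constant $C$ depending only on $n$ and $p$ such that
\begin{equation}\label{eq:hess}
D^2r_\Om(x)\le-\frac{e^{-CD/\delta(x)}}{\delta(x)}\,I\qquad\text{for almost every }x\in\Om.
\end{equation}
The function $r_\Om$ has exactly one critical point, and this point is the unique $p$-harmonic center of $\Om$.
\end{theorem}

Concavity results of this kind are usually proved by Minkowski addition of level sets and the maximum principle, see \cite{Lewis,Bor,CT,CS}, and strictness then requires a separate study of the equality case. Our argument uses neither the convexity nor the regularity of the level sets of $G$. Instead it produces at every point an explicit smooth function which touches $r_\Om$ from above, see \eqref{eq:barrier}, and \eqref{eq:hess} follows by differentiating this function twice. We do not know whether $r_\Om$ is of class $C^2$ for all $p$, nor what is the smallest $q$ for which \eqref{eq:AV} holds on $\mathcal S$.

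The paper has two further sections. In Section 2 we express $r_\Om$ through capacities, estimate how it increases with the domain, and carry out the transplantation. In Section 3 we prove Theorems \ref{AV} and \ref{CONC}. We close with two consequences, concerning the logarithmic Brunn--Minkowski inequality and convex domains of the sphere.

\section{Preliminaries}
Throughout, $c$ and $C$ are positive constants which depend only on $n$ and $p$ and may change from line to line. We write $B_\rho(x)$ for open balls and $B_\rho=B_\rho(0)$. Functions in $W^{1,p}_0(\Om)$ are extended by zero. We use the comparison principle and Harnack's inequality for $p$-harmonic functions \cite{HKM}; the latter says that $\sup_{B_\rho(x)}u\le C\inf_{B_\rho(x)}u$ if $u\ge0$ is $p$-harmonic in $B_{2\rho}(x)$. Each function $\Gamma_a$ is strictly decreasing and convex, and
\begin{equation}\label{eq:Gamma}
1+a\Gamma_a(\rho)=\rho^{-a},\qquad\Gamma_a\big(M_{-a}(\rho_0,\rho_1;\lambda)\big)=(1-\lambda)\Gamma_a(\rho_0)+\lambda\Gamma_a(\rho_1).
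\end{equation}

\subsection{Reducing to the capacity of small balls}
Let $\Om$ be a bounded domain and $B\subset\Om$ a closed ball. Let $X(B,\Om)$ be the space of those $v\in W^{1,p}_0(\Om)$ which are constant on $B$, and denote this constant by $v_B$. Put
\[
\cp(B,\Om)=\min\Big\{\int_\Om|\na v|^p\,:\,v\in X(B,\Om),\ v_B=1\Big\},\qquad m(B,\Om)=\Big(\frac{\omega}{\cp(B,\Om)}\Big)^{\frac1{p-1}}.
\]
Optimizing over the value of $v_B$, we see that
\begin{equation}\label{eq:var}
m(B,\Om)=\frac1{p-1}\max_{v\in X(B,\Om)}\Big(p\,v_B-\frac1\omega\int_\Om|\na v|^p\Big).
\end{equation}
The maximizer $u$ is unique, and we call it the \emph{potential} of $(B,\Om)$. It is $p$-harmonic in $\Om\setminus B$, satisfies $0\le u\le u_B=m(B,\Om)$, and is characterized by
\begin{equation}\label{eq:EL}
\int_\Om|\na u|^{p-2}\la\na u,\na v\ra=\omega\,v_B,\qquad v\in X(B,\Om).
\end{equation}
The choice $v=\min\{u,t\}$ gives
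\begin{equation}\label{eq:trunc}
\int_\Om|\na\min\{u,t\}|^p=\omega t,\qquad0\le t\le m(B,\Om).
\end{equation}
The potential of $(\overline B_\ep,B_R)$ is $\Gamma_\kappa(\max\{|x|,\ep\})-\Gamma_\kappa(R)$, so that $m(\overline B_\ep,B_R)=\Gamma_\kappa(\ep)-\Gamma_\kappa(R)$.

Suppose that $B_\delta(x)\subset\Om\subset B_R(x)$ and $\ep<\ep'<\delta$. Inserting in \eqref{eq:var} the sum of the potentials of $(\overline B_\ep(x),B_{\ep'}(x))$ and $(\overline B_{\ep'}(x),\Om)$, we get
\[
m(\overline B_\ep(x),\Om)\ge\Gamma_\kappa(\ep)-\Gamma_\kappa(\ep')+m(\overline B_{\ep'}(x),\Om).
\]
Thus $\Gamma_\kappa(\ep)-m(\overline B_\ep(x),\Om)$ is monotone in $\ep$, and it lies between $\Gamma_\kappa(R)$ and $\Gamma_\kappa(\delta)$. We define $r_\Om(x)\in[\delta,R]$ by
\begin{equation}\label{eq:def}
\Gamma_\kappa(r_\Om(x))=\lim_{\ep\to0}\big(\Gamma_\kappa(\ep)-m(\overline B_\ep(x),\Om)\big).
\end{equation}
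This agrees with \eqref{eq:green}, see \cite{Lev,BF}; only \eqref{eq:def} will be used below. Clearly $r_\Om(x)=r(\Om-x)$, and $r(\Om)\le r(\Om')$ if $\Om\subset\Om'$. Moreover $r(a\Om)=a\,r(\Om)$ for $a>0$, since $m(aB,a\Om)=a^{-\kappa}m(B,\Om)$ and $\Gamma_\kappa(a\rho)=\Gamma_\kappa(a)+a^{-\kappa}\Gamma_\kappa(\rho)$.

\subsection{The potential of a small ball and its properties}
We first record bounds which are uniform in the radius of the ball.

\begin{lemma}\label{bounds}
Let $B_\delta\subset\Om\subset B_R$, let $0<\ep<\delta/8$, and let $u$ be the potential of $(\overline B_\ep,\Om)$. Then
\begin{equation}\label{eq:bounds}
\min_{\partial B_{\delta/4}}u\ge c\,\delta^{-\kappa},\qquad\int_{\Om\setminus B_{\delta/4}}|\na u|^p\le C\big(\Gamma_\kappa(\delta/4)-\Gamma_\kappa(R)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ and $T$ be the minimum and the maximum of $u$ on $\partial B_{\delta/4}$. Harnack's inequality gives $T\le Ct$. By comparison, $u\ge t$ in $B_{\delta/4}$ and $u\le T$ outside this ball. Hence \eqref{eq:trunc} yields
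\begin{equation}\label{eq:outer}
\int_{\Om\setminus B_{\delta/4}}|\na u|^p\le\omega T.
\end{equation}
The function $\min\{u,t\}$ belongs to $X(\overline B_{\delta/4},B_R)$, so \eqref{eq:var} and \eqref{eq:trunc} give $t\le\Gamma_\kappa(\delta/4)-\Gamma_\kappa(R)$. This proves the second estimate. Now fix
\begin{equation}\label{eq:chi}
\chi\in C_0^\infty(B_{\delta/2}),\qquad\chi=1\ \text{ on }B_{\delta/4},\qquad|\na\chi|\le8/\delta.
\end{equation}
Taking $v=\chi$ in \eqref{eq:EL} and using H\"older's inequality and \eqref{eq:outer}, we find $\omega\le C\,T^{(p-1)/p}\delta^{(n-p)/p}$. Therefore $Ct\ge T\ge c\,\delta^{-\kappa}$.
\end{proof}

Next we compare two domains.

\begin{lemma}\label{gap}
Let $\Om\in\mathcal S$, let $\Om'$ be a domain with $\overline B_\ep\subset\Om\subset\Om'\subset B_R$, and let $u'$ be the potential of $(\overline B_\ep,\Om')$. Then
\begin{equation}\label{eq:gap}
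m(\overline B_\ep,\Om')-m(\overline B_\ep,\Om)\ge\frac1\omega\int_{\Om'\setminus\Om}|\na u'|^p\ge\frac1{\omega R^p}\int_{\Om'\setminus\Om}(u')^p.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be the potential of $(\overline B_\ep,\Om)$, and let $m,m'$ be the values of $u,u'$ on $B_\ep$. The function
\[
|\na u|^p+(p-1)|\na u'|^p-p|\na u'|^{p-2}\la\na u',\na u\ra
\]
is nonnegative by Young's inequality, and it equals $(p-1)|\na u'|^p$ almost everywhere outside $\Om$. By \eqref{eq:EL} its integral is $\omega m+(p-1)\omega m'-p\,\omega m=(p-1)\omega(m'-m)$. This gives the first inequality. For almost every $\theta$ and all $\rho\in[\rho_\Om(\theta),R]$, H\"older's inequality gives
\[
u'(\rho\theta)^p\rho^{n-1}\le R^{p-1}\int_{\rho_\Om(\theta)}^R|\na u'(t\theta)|^pt^{n-1}\,dt.
\]
Integration in $\rho$ and $\theta$ gives the second one.
\end{proof}

\begin{lemma}\label{mono}
\begin{enumerate}
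\item[\rm(i)] If $\Om,\Om'\in\mathcal S$ and $\Om\subsetneq\Om'$, then $r(\Om)<r(\Om')$.
\item[\rm(ii)] Let $\Om\ni0$ be a bounded convex domain, $\delta=\dist(0,\partial\Om)$ and $D=\diam\Om$. For a unit vector $\nu$ put $\Om^\nu=\{z+t\nu:z\in\Om,\ 0\le t\le2D\}$. Then $r(\Om^\nu)-r(\Om)\ge\delta\,e^{-CD/\delta}$.
\item[\rm(iii)] If $\Om$ is a bounded convex domain, then $r_\Om(x)\to0$ as $\dist(x,\partial\Om)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B_\delta\subset\Om$, and choose a closed ball $B\subset\Om'\setminus\overline\Om$. The radial segment from $\partial B_{\delta/4}$ to the center of $B$ lies in the open set $\Om'\setminus\overline B_{\delta/8}$. By Lemma \ref{bounds} and Harnack's inequality, the potentials of $(\overline B_\ep,\Om')$ have a positive lower bound on $B$ which does not depend on $\ep<\delta/8$. It remains to let $\ep\to0$ in \eqref{eq:gap}.

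(ii) We make the same argument quantitative. We have $\Om^\nu\subset B_{3D}$. For $\ep<\delta/8$ the potential $u'$ of $(\overline B_\ep,\Om^\nu)$ is $p$-harmonic in each ball $B_{\delta/8}(t\nu)$, $\delta/4\le t\le2D$. Lemma \ref{bounds} and at most $CD/\delta$ applications of Harnack's inequality give $u'\ge\delta^{-\kappa}e^{-CD/\delta}$ on $B_{\delta/16}(2D\nu)$, and this ball is disjoint from $\Om$. Since $n-p-p\kappa=-\kappa$ and $D\ge2\delta$, we obtain from \eqref{eq:gap} and \eqref{eq:def} that
\[
\Gamma_\kappa(r(\Om))-\Gamma_\kappa(r(\Om^\nu))\ge c\,D^{-p}\delta^{n-p\kappa}e^{-CD/\delta}\ge\delta^{-\kappa}e^{-CD/\delta}.
\]
As $r(\Om)\ge\delta$, the left-hand side is at most $\delta^{-1-\kappa}(r(\Om^\nu)-r(\Om))$.

(iii) Translate so that $x=0$, and let $\delta$ and $D$ be as in (ii). The first inequality in \eqref{eq:gap} with $\Om'=B_D$ gives, as $\ep\to0$,
\[
\Gamma_\kappa(r(\Om))\ge\frac1\omega\int_{\Sp}\Gamma_\kappa(\rho_\Om(\theta))\,d\theta.
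\]
By convexity, $\rho_\Om\le2\delta$ on a spherical cap of angular radius $\pi/3$, while $\rho_\Om\le D$ everywhere. If $p\le n$, then $\Gamma_\kappa(2\delta)\to\infty$ as $\delta\to0$, and the claim follows. If $p>n$, Morrey's inequality for the potential shows that $m=m(\overline B_\ep,\Om)$ satisfies $m\le C\delta^{1-n/p}(\omega m)^{1/p}$, that is, $m\le C\delta^{|\kappa|}$. In this case $m\to r(\Om)^{|\kappa|}/|\kappa|$ as $\ep\to0$, so $r(\Om)\le C\delta$.
\end{proof}

\subsection{A transplantation along the level sets of a quotient}
The next lemma is the main step of the paper.

\begin{lemma}\label{key}
Let $\Om_0,\Om_1$ be bounded domains containing $\overline B_\ep$, let $0<\lambda<1$, and let $\Om_\lambda=[\Om_0,\Om_1]_{-\alpha,\lambda}$. Then
\begin{equation}\label{eq:key}
\cp(\overline B_\ep,\Om_\lambda)\le(1-\lambda)\cp(\overline B_\ep,\Om_0)+\lambda\cp(\overline B_\ep,\Om_1).
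\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: new variables.} Put $\beta=\max\{\kappa,0\}$ and $\tau=\ep^\beta$. By \eqref{eq:alpha},
\begin{equation}\label{eq:exponents}
\alpha=p\beta+p-n.
\end{equation}
Fix $R$ with $\overline\Om_0\cup\overline\Om_1\subset B_R$. We identify the annulus $A=\overline B_R\setminus B_\ep$ with $[s_0,s_1]\times\Sp$ by means of
\[
s=\Gamma_\alpha(|x|),\qquad\theta=x/|x|,\qquad s_0=\Gamma_\alpha(R),\qquad s_1=\Gamma_\alpha(\ep).
\]
With $\rho=|x|$ we have $\rho\,\partial_\rho=-(1+\alpha s)\partial_s$ and $dx=\rho^{n+\alpha}\,ds\,d\theta$. If $w$ is Lipschitz on $A$, then
\[
|\na(\rho^{-\beta}w)|^2=\rho^{-2\beta-2}\Big[\big(\beta w+(1+\alpha s)\partial_sw\big)^2+|\na_\theta w|^2\Big].
\]
By \eqref{eq:exponents} the powers of $\rho$ cancel in the energy, and we obtain
\begin{equation}\label{eq:energy}
E(w):=\int_A|\na(\rho^{-\beta}w)|^p\,dx=\int_{\Sp}\int_{s_0}^{s_1}\Big[\big(\beta w+(1+\alpha s)\partial_sw\big)^2+|\na_\theta w|^2\Big]^{\frac p2}ds\,d\theta.
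\end{equation}

\emph{Step 2: analytic test functions.} Let $j\in\{0,1\}$ and let $U_j$ be the minimizer for $\cp(\overline B_\ep,\Om_j)$. The function $h=\tau\rho^{-\beta}$ is positive and $p$-harmonic away from the origin, and $h=1$ on $\partial B_\ep$. By comparison,
\begin{equation}\label{eq:below}
0\le U_j\le h\quad\text{in }A.
\end{equation}
Take $V\in C_0^\infty(\Om_j)$ with $V=1$ on $\overline B_\ep$, then a number $\sigma>0$, and then a polynomial $P$ close to $V$ in $C^1(\overline B_R)$. Put
\[
W_j=(1+2\sigma)\rho^\beta P-\sigma\tau .
\]
If $P$ is close enough to $V$, then
\begin{equation}\label{eq:signs}
W_j<0\ \text{ on }A\setminus\Om_j,\qquad W_j>\tau\ \text{ on }\partial B_\ep.
\end{equation}
Let $w_j=\min\{(W_j)_+,\tau\}$, so that $\rho^{-\beta}w_j=\min\{((1+2\sigma)P-\sigma h)_+,h\}$. We can take $V$ arbitrarily close to $U_j$ in $W^{1,p}$ and $\sigma$ arbitrarily small. The lattice operations are continuous in $W^{1,p}$, and $\min\{(U_j)_+,h\}=U_j$ by \eqref{eq:below}. Hence, given $\eta>0$, we can arrange that
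\begin{equation}\label{eq:almost}
E(w_j)\le\cp(\overline B_\ep,\Om_j)+\eta.
\end{equation}
For each $\theta$ the function $W_j(\cdot,\theta)$ is real analytic and nonconstant on $[s_0,s_1]$. It therefore has finitely many critical points and finite level sets.

\emph{Step 3: the energy in terms of the level sets.} For $(t,\theta)\in[0,\tau]\times\Sp$ define
\[
S_j(t,\theta)=s_1-\big|\{s\in[s_0,s_1]\,:\,W_j(s,\theta)>t\}\big|.
\]
This function is continuous by dominated convergence. By \eqref{eq:signs} and \eqref{eq:rho},
\begin{equation}\label{eq:ends}
S_j(0,\theta)\ge\Gamma_\alpha(\rho_{\Om_j}(\theta)),\qquad S_j(\tau,\theta)<s_1.
\end{equation}
Let $L$ be such that $|W_j(s,\theta)-W_j(s',\theta')|\le L(|s-s'|+|\theta-\theta'|)$ for $j=0,1$. Since $W_j(\cdot,\theta)$ takes every value in $[0,\tau]$, we have for $0\le t\le t'\le\tau$
\begin{equation}\label{eq:lip}
S_j(t',\theta)-S_j(t,\theta)\ge\frac{t'-t}L,\qquad S_j(t',\theta')\ge S_j(t,\theta)\quad\text{if }t'-t\ge L|\theta-\theta'|.
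\end{equation}

Let $\mathcal O$ be the set of $(t,\theta)\in(0,\tau)\times\Sp$ such that $t$ is a regular value of both $W_0(\cdot,\theta)$ and $W_1(\cdot,\theta)$. This set is open, and for each $\theta$ it omits only finitely many $t$. For $Y\in\R\times T_\theta\Sp$ and $b>0$ put $\Psi(Y,b)=|Y|^pb^{1-p}$. The function $\Psi$ is convex and homogeneous of degree one, hence subadditive. Define
\begin{align*}
Y[S]&=\big(1+\alpha S+\beta t\,\partial_tS,\ \na_\theta S\big),\\
J(S)&=\int_{\Sp}\Big(\int_0^\tau\Psi(Y[S],\partial_tS)\,dt+(\beta\tau)^p\big(s_1-S(\tau,\theta)\big)\Big)d\theta.
\end{align*}
Since $Y[S]$ is affine in $S$, the functional $J$ is convex on the set of continuous functions which are smooth on $\mathcal O$ with $\partial_tS>0$ there. We claim that $S_j$ belongs to this set and that
\begin{equation}\label{eq:JE}
J(S_j)\le E(w_j).
\end{equation}

Near a point of $\mathcal O$, the solutions $s$ of $W_j(s,\theta)=t$ are smooth functions $S^1<\dots<S^k$ of $(t,\theta)$. By \eqref{eq:signs}, $k$ is odd and $\partial_tS^i$ has the sign $(-1)^{i+1}$. The set $\{W_j(\cdot,\theta)>t\}$ is $(S^1,S^2)\cup\dots\cup(S^k,s_1]$. Using $\sum_{i=1}^k(-1)^{i+1}=1$, we get
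\[
S_j=\sum_{i=1}^k(-1)^{i+1}S^i,\qquad\partial_tS_j=\sum_{i=1}^k|\partial_tS^i|,\qquad Y[S_j]=\sum_{i=1}^k(-1)^{i+1}Y[S^i].
\]
By subadditivity,
\begin{equation}\label{eq:subadd}
\Psi(Y[S_j],\partial_tS_j)\le\sum_{i=1}^k\Psi(Y[S^i],|\partial_tS^i|).
\end{equation}
At the point $(S^i(t,\theta),\theta)$ we have $w_j=t$, $\partial_sw_j=1/\partial_tS^i$ and $\na_\theta w_j=-\na_\theta S^i/\partial_tS^i$. The integrand in \eqref{eq:energy} is therefore equal to $|Y[S^i]|^p/|\partial_tS^i|^p$ at this point. We change variables from $s$ to $t$ on each interval of monotonicity of $W_j(\cdot,\theta)$. This shows that the contribution of $\{0<W_j<\tau\}$ to $E(w_j)$ is the integral over $\mathcal O$ of the right-hand side of \eqref{eq:subadd}. On $\{W_j<0\}$ the integrand vanishes. On $\{W_j>\tau\}$ it equals $(\beta\tau)^p$, and the section of this set in the direction $\theta$ has length $s_1-S_j(\tau,\theta)$. This proves \eqref{eq:JE}.

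\emph{Step 4: the transplanted function.} Let $S=(1-\lambda)S_0+\lambda S_1$ and
\[
w(s,\theta)=\big|\{t\in[0,\tau]\,:\,S(t,\theta)<s\}\big|.
\]
Then $w=0$ for $s\le S(0,\theta)$, $w=\tau$ for $s\ge S(\tau,\theta)$, and $w(S(t,\theta),\theta)=t$. The inequalities \eqref{eq:lip} also hold for $S$. The first one shows that $w$ is $L$-Lipschitz in $s$, and the second one shows that it is $L$-Lipschitz in $\theta$. The computation of Step 3, now with a single branch, gives $E(w)=J(S)$.

By \eqref{eq:ends} and \eqref{eq:Gamma} we have $S(0,\theta)\ge\Gamma_\alpha(\rho_{\Om_\lambda}(\theta))$ and $S(\tau,\theta)<s_1$. Thus $\rho^{-\beta}w$ vanishes on $A\setminus\Om_\lambda$ and equals $1$ on $\partial B_\ep$. Extended by $1$ to $B_\ep$, it belongs to $X(\overline B_\ep,\Om_\lambda)$. By the convexity of $J$ and \eqref{eq:JE},
\[
\cp(\overline B_\ep,\Om_\lambda)\le E(w)=J(S)\le(1-\lambda)E(w_0)+\lambda E(w_1).
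\]
We conclude by using \eqref{eq:almost} and letting $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{AV} and Theorem \ref{CONC}}
Theorem \ref{AV} follows from Lemma \ref{key} by scaling.

\begin{proof}[Proof of Theorem \ref{AV}]
Put $r_j=r(\Om_j)$ and $\widetilde\Om_j=r_j^{-1}\Om_j$, so that $r(\widetilde\Om_j)=1$, and let
\[
\tilde\lambda=\frac{\lambda r_1^q}{(1-\lambda)r_0^q+\lambda r_1^q}\in(0,1).
\]
The definition of $M_q$ and its monotonicity in $q$ give
\begin{equation}\label{eq:scale}
M_q(r_0,r_1;\lambda)^{-1}\,[\Om_0,\Om_1]_{q,\lambda}=[\widetilde\Om_0,\widetilde\Om_1]_{q,\tilde\lambda}\supset[\widetilde\Om_0,\widetilde\Om_1]_{-\alpha,\tilde\lambda}=:\widetilde\Om.
\end{equation}
By Lemma \ref{key}, $m(\overline B_\ep,\widetilde\Om)\ge\min_jm(\overline B_\ep,\widetilde\Om_j)$ for all small $\ep$. Letting $\ep\to0$ in \eqref{eq:def}, we get $r(\widetilde\Om)\ge1$. Together with \eqref{eq:scale}, this proves \eqref{eq:AV}.

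Now let $q>-\alpha$ and $\Om_0,\Om_1\in\mathcal S$. If $\widetilde\Om_0\ne\widetilde\Om_1$, then the inclusion in \eqref{eq:scale} is a strict inclusion between members of $\mathcal S$, and \eqref{eq:AV} is strict by Lemma \ref{mono}(i). If $\widetilde\Om_0=\widetilde\Om_1$, then equality holds by \eqref{eq:scale}.
\end{proof}

For Theorem \ref{CONC} we use the tangential form of \eqref{eq:AV}. It is related to \eqref{eq:AV} in the same way as Minkowski's first inequality is related to the Brunn--Minkowski inequality.

\begin{lemma}\label{tangent}
For every $\Om\in\mathcal S$ there is a Borel probability measure $\mu$ on $\Sp$ such that
\begin{equation}\label{eq:tangent}
\frac{r(\Om')}{r(\Om)}\le\Gamma_\alpha^{-1}\Big(\int_{\Sp}\Gamma_\alpha\Big(\frac{\rho_{\Om'}}{\rho_\Om}\Big)d\mu\Big)\le\int_{\Sp}\frac{\rho_{\Om'}}{\rho_\Om}\,d\mu\qquad\text{for all }\Om'\in\mathcal S.
\end{equation}
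\end{lemma}

\begin{proof}
The set $\mathcal U=\{f\in C(\Sp):1+\alpha f>0\}$ is open and convex and contains $0$. For $f\in\mathcal U$ let $\Om_f\in\mathcal S$ be the domain with radial function $\rho_\Om\,\Gamma_\alpha^{-1}(f)$, and put $\Phi(f)=\Gamma_\alpha(r(\Om_f)/r(\Om))$. By \eqref{eq:Gamma}, $\Om_{(1-\lambda)f+\lambda g}=[\Om_f,\Om_g]_{-\alpha,\lambda}$, so Theorem \ref{AV} with $q=-\alpha$ says that $\Phi$ is convex. The monotonicity and homogeneity of $r$ give $\min f\le\Phi(f)\le\max f$. By the Hahn--Banach theorem there is a continuous linear functional $\ell$ on $C(\Sp)$ with $\ell\le\Phi$ on $\mathcal U$. Then $\ell(f)\le\max f$ for small $f$, and hence for all $f$. It follows that $\ell$ is positive and $\ell(1)=1$, so $\ell$ is given by a probability measure $\mu$. The choice $f=\Gamma_\alpha(\rho_{\Om'}/\rho_\Om)$ gives the first inequality in \eqref{eq:tangent}. The second one is Jensen's inequality.
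\end{proof}

\begin{proof}[Proof of Theorem \ref{CONC}]
We fix an arbitrary point of $\Om$, take it as the origin, and write $\delta=\delta(0)$. Then $\Om\in\mathcal S$. Let $\mu$ be the measure from Lemma \ref{tangent}.

\emph{Step 1: concavity.} For each $\theta\in\Sp$ choose a supporting hyperplane of $\Om$ at $\rho_\Om(\theta)\theta$, that is, a vector $\xi(\theta)$ with
\[
\la\xi(\theta),\rho_\Om(\theta)\theta\ra=1,\qquad\la\xi(\theta),z\ra<1\quad\text{for all }z\in\Om.
\]
These vectors form the subdifferential at $\theta$ of the gauge function of $\Om$. Taking the one of least norm, we obtain a Borel map $\xi$, and $|\xi|\le1/\delta$. If $y\in\Om$, then $y+\rho_{\Om-y}(\theta)\theta\in\overline\Om$, and therefore $\rho_{\Om-y}/\rho_\Om\le1-\la\xi,y\ra$. Applying \eqref{eq:tangent} to $\Om'=\Om-y$, we get
\begin{equation}\label{eq:barrier}
r_\Om(y)\le r_\Om(0)\,\Gamma_\alpha^{-1}\Big(\int_{\Sp}\Gamma_\alpha\big(1-\la\xi,y\ra\big)\,d\mu\Big)\le r_\Om(0)\big(1-\la\bar\xi,y\ra\big),\qquad y\in\Om,
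\end{equation}
where $\bar\xi=\int\xi\,d\mu$. Equality holds at $y=0$. Thus $r_\Om$ is touched from above at every point by an affine function, and so it is concave.

\emph{Step 2: strict concavity.} Since $\Gamma_\alpha(1+t)=-t+\frac{1+\alpha}2t^2+O(t^3)$, the first inequality in \eqref{eq:barrier} gives
\begin{equation}\label{eq:second}
r_\Om(y)\le r_\Om(0)\Big(1-\la\bar\xi,y\ra-\frac{1+\alpha}2\Var_\mu\la\xi,y\ra+O(|y|^3)\Big),\qquad y\to0,
\end{equation}
where $\Var_\mu$ is the variance with respect to $\mu$. To bound it from below, let $\nu$ be a unit vector and put $a_\pm=\int\la\xi,\pm\nu\ra_+\,d\mu$. On the convex domain $\Om^\nu$ of Lemma \ref{mono}(ii) we have $\la\xi,z\ra\le1+2D\la\xi,\nu\ra_+$, and hence $\rho_{\Om^\nu}/\rho_\Om\le1+2D\la\xi,\nu\ra_+$. By \eqref{eq:tangent}, $r(\Om^\nu)\le(1+2Da_+)\,r(\Om)$. Lemma \ref{mono}(ii) and the bound $r(\Om)\le D$ now give
\[
a_+\ge\frac{\delta\,e^{-CD/\delta}}{2D^2}.
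\]
The same bound holds for $a_-$, by using $-\nu$. Therefore
\[
\Var_\mu\la\xi,\nu\ra\ge(a_++a_-)^2-(a_+-a_-)^2=4a_+a_-\ge\delta^{-2}e^{-CD/\delta}.
\]
As $r_\Om(0)\ge\delta$ and $\alpha\ge0$, it follows from \eqref{eq:second} that
\begin{equation}\label{eq:strong}
r_\Om(y)\le r_\Om(0)\big(1-\la\bar\xi,y\ra\big)-\frac{e^{-CD/\delta}}{2\delta}|y|^2+O(|y|^3),\qquad y\to0.
\end{equation}
The origin was arbitrary. Hence $r_\Om$ is not affine on any segment, so it is strictly concave. Moreover \eqref{eq:hess} holds at every point where $r_\Om$ is twice differentiable, and thus almost everywhere.

\emph{Step 3: regularity.} Let $\ep<\delta/8$, let $u$ be the potential of $(\overline B_\ep,\Om)$, and let $\chi$ be as in \eqref{eq:chi}. For $|y|\le\delta/16$ the map $T_y(z)=z+\chi(z)y$ is a diffeomorphism of $\Om$ onto itself which carries $\overline B_\ep$ onto $\overline B_\ep(y)$. We have
\[
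\int_\Om|\na(u\circ T_y^{-1})|^p=\int_\Om F(y\otimes\na\chi,\na u),\qquad F(N,\zeta)=|(I+N)^{-T}\zeta|^p\det(I+N).
\]
The function $F$ is smooth for $\|N\|\le1/2$, $\zeta\ne0$, and homogeneous of degree $p$ in $\zeta$. Hence
\[
F(N,\zeta)+F(-N,\zeta)-2|\zeta|^p\le C\|N\|^2|\zeta|^p,\qquad\|N\|\le1/2.
\]
We insert $u\circ T_y^{-1}$ and $u\circ T_{-y}^{-1}$ in \eqref{eq:var} and add the results. Since $\na\chi=0$ on $B_{\delta/4}$, we obtain
\[
m(\overline B_\ep(y),\Om)+m(\overline B_\ep(-y),\Om)-2m(\overline B_\ep,\Om)\ge-C\frac{|y|^2}{\delta^2}\int_{\Om\setminus B_{\delta/4}}|\na u|^p.
\]
The Robin function $\mathcal R=\Gamma_\kappa\circ r_\Om$ is convex by Step 1. Using Lemma \ref{bounds} and letting $\ep\to0$, we arrive at
\[
0\le\mathcal R(y)+\mathcal R(-y)-2\mathcal R(0)\le C\,\frac{\Gamma_\kappa(\delta/4)-\Gamma_\kappa(D)}{\delta^2}\,|y|^2,\qquad|y|\le\delta/16.
\]
Thus the second difference quotients of $\mathcal R$ are locally bounded in $\Om$. It follows that $\mathcal R$, and with it $r_\Om$, belongs to $C^{1,1}_{loc}(\Om)$.

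Finally, $r_\Om$ is positive and tends to $0$ at $\partial\Om$ by Lemma \ref{mono}(iii), so it attains its maximum in $\Om$. By strict concavity there is no other critical point.
\end{proof}

We end with two further consequences. Let $\Om_0,\Om_1$ be bounded convex domains containing the origin, with support functions $h_0,h_1$. Their $L^q$ Minkowski combination is
\[
K_{q,\lambda}=\big\{z\in\R^n\,:\,\la z,\nu\ra<M_q(h_0(\nu),h_1(\nu);\lambda)\ \text{ for all }\nu\in\Sp\big\}.
\]
For $q=1$ this is $(1-\lambda)\Om_0+\lambda\Om_1$, and for $q=0$ it is the logarithmic combination of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. Since $\rho_{\Om_j}(\theta)\la\theta,\nu\ra\le h_j(\nu)$, we have $[\Om_0,\Om_1]_{q,\lambda}\subset K_{q,\lambda}$, and the two sets coincide when $\Om_1$ is a dilate of $\Om_0$. Theorem \ref{AV} therefore gives
\[
r(K_{q,\lambda})\ge M_q\big(r(\Om_0),r(\Om_1);\lambda\big),\qquad q\ge-\alpha,
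\]
and for $q>-\alpha$ equality holds exactly for dilates. In particular, the logarithmic Brunn--Minkowski inequality $r(K_{0,\lambda})\ge r(\Om_0)^{1-\lambda}r(\Om_1)^\lambda$ holds for every $p$, with no symmetry assumption. Taking $q=1$ and translating, we get for all bounded convex domains $\Om_j$ and all $x_j\in\Om_j$ that
\[
r_{(1-\lambda)\Om_0+\lambda\Om_1}\big((1-\lambda)x_0+\lambda x_1\big)\ge(1-\lambda)\,r_{\Om_0}(x_0)+\lambda\,r_{\Om_1}(x_1),
\]
with equality if and only if $\Om_1-x_1=a(\Om_0-x_0)$ for some $a>0$.

For the second consequence, let $p=n$ and let $\Sigma\ne S^n$ be a domain of the round sphere which is an intersection of open hemispheres. Define $r_\Sigma$ by \eqref{eq:def}, using geodesic balls. Then $r_\Sigma$ has exactly one critical point. Indeed, let $x\in\Sigma$. The stereographic projection from $-x$ sends $x$ to $0$ and each of the hemispheres to a ball, so it sends $\Sigma$ to a bounded convex domain $\Om$. By the conformal invariance of the $n$-capacity, $r_\Sigma$ is given in this chart by $2r_\Om(y)/(1+|y|^2)$. This function is $C^1$ and tends to $0$ at the boundary, so it has a critical point. If $x$ is a critical point, then $\na r_\Om(0)=0$, so $r_\Om\le r_\Om(0)$ by Theorem \ref{CONC}, and $x$ is the only maximum point of $r_\Sigma$.

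\end{document}
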